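\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Dia}{Dia}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Functorial Factorizations in Pro Categories:\\ A Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Barnea and Schlank asserts that a functorial factorization in any category with finite limits induces one in its pro category. We show that the theorem is false in this generality, so that it has no proof at full strength. We give a short proof of its entire conclusion for all small categories, and for a class of large categories that includes the locally presentable categories and topological spaces. In particular, the strict model structure on pro-simplicial sets does have functorial factorizations. We also locate the error in the original argument, which already occurs for finite sets.
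\end{abstract}

\tableofcontents

\section{Introduction}

The homotopy theory of pro-objects, as developed by Edwards and Hastings \cite{EH} and Isaksen \cite{Isa}, rests on a procedure that turns factorizations in a category $\cC$ into factorizations in $\Pro(\cC)$. The procedure starts with a choice of indexing set, and is therefore not obviously functorial. This paper is about when functoriality can be achieved. We first recall enough notation to state the results; our conventions on size are in Section~\ref{s:prelim}.

Let $\cC$ have finite limits, and let $N,M$ be classes of morphisms in $\cC$. A \emph{functorial factorization} is a section of the composition functor $\cC^{\Delta^2}\to\cC^{\Delta^1}$, written
$$(X\xrightarrow{f}Y)\longmapsto(X\to L_f\to Y).$$
We write $Mor(\cC)=^{func}M\circ N$ if there is one whose first map always lies in $N$ and whose second map always lies in $M$. We write $N\perp M$ if every map in $N$ has the left lifting property against every map in $M$. The pair $(N,M)$ is a \emph{functorial weak factorization system} if $Mor(\cC)=^{func}M\circ N$ and each class consists of exactly the maps that lift, on the appropriate side, against the other. We use three derived classes:
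\begin{enumerate}
\item $R(M)$ consists of the retracts of maps in $M$.
\item $Lw^{\cong}(N)$ consists of the maps in $\Pro(\cC)$ isomorphic to a natural transformation with all components in $N$.
\item $Sp^{\cong}(M)$ consists of the maps in $\Pro(\cC)$ isomorphic to a \emph{special $M$-map}. This means a natural transformation $X\to Y$, indexed by a cofinite directed set, for which all the maps $X_a\to Y_a\times_{\lim_{c<a}Y_c}\lim_{c<a}X_c$ lie in $M$.
\end{enumerate}

The main theorem of Barnea and Schlank \cite[Theorem 1.2]{BS1}, which appears again as \cite[Theorem 1.3]{BS2}, makes the following two assertions for every $\cC$ with finite limits and all $N,M$:
\begin{enumerate}
\item[(F1)] If $Mor(\cC)=^{func}M\circ N$, then $Mor(\Pro(\cC))=^{func}Sp^{\cong}(M)\circ Lw^{\cong}(N)$.
\item[(F2)] If in addition $N\perp M$, then $(Lw^{\cong}(N),R(Sp^{\cong}(M)))$ is a functorial weak factorization system in $\Pro(\cC)$.
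\end{enumerate}
We do not prove these assertions for every $\cC$, because both can fail.

\begin{thm}\label{t:counter}
There is a locally small, complete and cocomplete category $\cC$, with a functorial weak factorization system $(N,M)$, such that $\Pro(\cC)$ has no functorial factorization into a map in $Lw^{\cong}(N)$ followed by a map in $R(Sp^{\cong}(M))$.
\end{thm}

The obstruction is one of size, and a mild hypothesis removes it. The \emph{image} of a morphism is the least subobject of its target through which it factors. Say that $\cC$ has \emph{bounded images} if it is well-powered, every morphism has an image, and for each object $C$ the images of the morphisms out of $C$ fall into a small set of isomorphism classes of objects.

\begin{thm}\label{t:main}
Let $\cC$ have finite limits, and suppose that either
\begin{enumerate}
\item[(a)] $\cC$ is small, or
\item[(b)] $\cC$ has small coproducts and bounded images.
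\end{enumerate}
Then (F1) and (F2) hold for all classes $N,M$ of morphisms in $\cC$.
\end{thm}

No closure property of $N$ or $M$ is assumed. Condition (b) holds in every complete and cocomplete category that is well-powered and co-well-powered. Indeed, there the image is an intersection of subobjects, and the map onto it is an epimorphism because it factors through no proper equalizer. This covers topological spaces and all locally presentable categories \cite[Chapter 1]{AR}.

Case (a) also gives information about an arbitrary $\cC$ with finite limits. It yields (F1) and (F2) if the indexing categories of pro-objects are taken from a universe in which $\cC$ is small. Without a change of universe, it yields a factorization that is functorial on any prescribed small set of pro-objects (Corollary~\ref{c:local}).

The idea of the proof is the following. The Reedy factorization is functorial for strictly increasing changes of index. The argument of \cite{BS1} needs the induced pro-map to be independent of the change of index chosen, and it is not (Example~\ref{e:shift}). We choose the changes of index functorially from the start, so that no independence has to be proved. We then have no need for a second model of $\Pro(\cC)$, for the equivalences $\Pro(\cC^{\Delta^n})\simeq\Pro(\cC)^{\Delta^n}$, or for weak functorial factorizations. In case (a), assertion (F1) follows from Lemmas~\ref{l:reedy}, \ref{l:present} and~\ref{l:small} and Proposition~\ref{p:fact}. Case (b) takes one more lemma. The proof of Theorem~\ref{t:counter}, in Section~\ref{s:counter}, can be read directly after Section~\ref{ss:lift}.

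Several ingredients come from earlier work. The Reedy factorization and the lifting lemma are due to Edwards and Hastings \cite{EH} and Isaksen \cite{Isa}, and the maps $\chi$ in Lemma~\ref{l:reedy} are those of \cite[Section 5]{BS1}. We include their proofs. The reindexing in Proposition~\ref{p:fact} combines the level representation of Artin and Mazur \cite[Appendix 3.2]{AM} with a variant of Marde\v{s}i\'c's trick \cite[Chapter I, \S1]{MS}. Our coordinate systems are functorial solution sets, in the spirit of Chorny's generalized small object argument \cite{Cho}, whose non-functorial version he applies to pro categories. The use of a well-ordering of the objects to cut a large construction down to a small one goes back at least to Freyd's work on concreteness \cite{Fre}. Finally, essentially small categories, with closure assumptions on $M$, are treated by another method in \cite[Section 3]{BS3}, so we claim no priority for the conclusion in case (a). We know of no earlier source for Lemma~\ref{l:large} or Theorem~\ref{t:counter}.

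The motivation for \cite{BS1} was the question, left open in \cite{Isa} and \cite{Cho}, of functorial factorizations in the \emph{strict model structure} on the pro category of a model category $\cC$. This structure exists whenever $\cC$ is proper \cite{Isa}. Its two weak factorization systems are the pairs $(Lw^{\cong}(N),R(Sp^{\cong}(M)))$, where $(N,M)$ runs over the two systems of $\cC$. Suppose that it exists and that $\cC$ has functorial factorizations. Theorem~\ref{t:main} answers the question positively when $\cC$ satisfies (b), as simplicial sets, topological spaces and all combinatorial model categories do. In general the answer is negative (Corollary~\ref{c:model}).

\section{Preliminaries on Pro-Categories}\label{s:prelim}

Here we fix conventions and list the standard facts that will be used.

We assume the axiom of choice and fix a Grothendieck universe. A set is \emph{small} if it is in bijection with an element of the universe. The objects and morphisms of $\cC$ belong to the universe, and its hom-sets are small. One may equally read ``small set'' as ``set'' in a class theory with global choice. A category is \emph{well-powered} if each object has a small set of subobjects.

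A poset is regarded as a category with an arrow $a\to c$ when $a\geq c$. It is \emph{directed} if every finite subset has an upper bound, and \emph{cofinite} if every element has finitely many predecessors. Cofinite posets are well-founded, so we may use recursion on them.

The objects of $\Pro(\cC)$ are the diagrams in $\cC$ indexed by small cofiltered categories, and
$$\Hom(X,Y)=\lim_j\colim_i\Hom_{\cC}(X_i,Y_j).$$
We identify $\cC$ with the full subcategory of diagrams indexed by a point. The formula has two immediate consequences.
\begin{enumerate}
\item[(P1)] For each pro-object $X$, the functor $\Hom(X,-)$ on $\cC$ preserves finite limits and monomorphisms.
\item[(P2)] A pro-map $g$ is invertible if $\Hom(g,V)$ is bijective for all $V\in\cC$. In particular, if $\alpha:B\to A$ is a monotone map of directed sets with cofinal image, then $X\to X\alpha$ is invertible for every $X:A\to\cC$.
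\end{enumerate}

\begin{lem}[Retract argument]\label{l:retract}
In any category, suppose that $N$ and $M$ are closed under retracts, that $N\perp M$, and that there is a functorial factorization into $N$ followed by $M$. Then $(N,M)$ is a functorial weak factorization system.
\end{lem}
\begin{proof}
Write $f=pq$ with $q\in N$ and $p\in M$. If $f\perp p$, a lift in the square $(q,\id):f\to p$ exhibits $f$ as a retract of $q$. Dually, if $q\perp f$, then $f$ is a retract of $p$.
\end{proof}

We quote one result. It is needed only to pass from (F1) to (F2).

\begin{lem}[{Isaksen \cite[Proposition 2.2]{Isa}, proved in \cite[Section 5]{Isa2}}]\label{l:isaksen}
For any class $N$ of morphisms in any category, $Lw^{\cong}(N)$ is closed under retracts.
\end{lem}

\section{Factorizations of diagrams}

This section proves the two facts about special maps that we need, and then explains the error in \cite{BS1}. We fix a category $\cC$, a choice of finite limits in it, and classes $N,M$.

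\subsection{A lifting lemma}\label{ss:lift}

\begin{lem}\label{l:lift}
If $N\perp M$, then $Lw^{\cong}(N)\perp R(Sp^{\cong}(M))$.
\end{lem}
\begin{proof}
Lifting properties pass to retracts. So it suffices to lift a levelwise $N$-map $g:U\to W$ against a special $M$-map $X\to Y$.

By the formula for $\Hom$, any square from $g$ to a map in $M$ factors through a component $g_i$. Hence $g$ lifts against $M$. Given a square from $g$ to $X\to Y$, we construct compatible lifts $W\to X_a$ by recursion on $a$. By (P1), the lifts for $c<a$ and the map $W\to Y_a$ give a map
$$W\to P_a:=Y_a\times_{\lim_{c<a}Y_c}\lim_{c<a}X_c.$$
Together with $U\to X_a$ it forms a square from $g$ to $X_a\to P_a$. The latter map is in $M$, and any lift completes the step.
\end{proof}

\subsection{Reedy type factorizations}

\begin{lem}\label{l:reedy}
Suppose that $Mor(\cC)=^{func}M\circ N$. One can assign to each map $f:X\to Y$ in $\cC^A$, with $A$ a cofinite directed set, a factorization $X\to H\to Y$ into a levelwise $N$-map followed by a special $M$-map, with the following property.

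Let $f':X'\to Y'$ be such a map in $\cC^B$, let $\alpha:B\to A$ be strictly increasing, and let $\phi:X\alpha\to X'$ and $\psi:Y\alpha\to Y'$ form a morphism $f\alpha\to f'$. Then there is an induced $\chi:H\alpha\to H'$ such that $(\phi,\chi,\psi)$ is a morphism of factorizations. The assignment $(\alpha,\phi,\psi)\mapsto(\alpha,\chi)$ preserves identities and composition.
\end{lem}
\begin{proof}
Suppose that the factorization is defined below $a$, and put
$$P_a=Y_a\times_{\lim_{c<a}Y_c}\lim_{c<a}H_c.$$
Let $X_a\to H_a\to P_a$ be the functorial factorization of the natural map $X_a\to P_a$. The projections from $P_a$ supply the map $H_a\to Y_a$ and the structure maps $H_a\to H_c$. This defines a factorization of the required kind.

Suppose next that $\chi$ is defined below $b$, where it is natural and compatible with $\phi$ and $\psi$. Since $c<b$ implies $\alpha c<\alpha b$, there is a map $\rho_b:P_{\alpha b}\to P'_b$ with components
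$$P_{\alpha b}\to Y_{\alpha b}\xrightarrow{\psi_b}Y'_b,
\qquad
P_{\alpha b}\to H_{\alpha c}\xrightarrow{\chi_c}H'_c\quad(c<b).$$
Comparing components shows that $(\phi_b,\rho_b)$ is a commutative square from $X_{\alpha b}\to P_{\alpha b}$ to $X'_b\to P'_b$. Let $\chi_b$ be the result of applying $L$ to this square. It is compatible with $\phi_b$ and $\rho_b$. Compatibility with $\rho_b$ says exactly that it is compatible with $\psi_b$ and with each $\chi_c$ for $c<b$.

If the maps $\chi_c$ with $c<b$ respect identities and composition, then so does $\rho_b$, by the displayed formulas. Then so does $\chi_b$, because $L$ is a functor. The last assertion follows by induction.
\end{proof}

The proof in \cite{BS1} continues by claiming that the pro-map defined by $(\alpha,\chi)$ depends only on the pro-maps defined by $(\alpha,\phi)$ and $(\alpha,\psi)$. This is the step that fails.

\begin{example}\label{e:shift}
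In finite sets, factor $X\to Y$ through $X\times Y$ by the graph and the projection. Let $f$ be the constant $\NN$-indexed diagram on $\{0,1\}\to *$. Then $H_n=\{0,1\}^{n+1}$, with structure maps
$$(s_{n+1},\dots,s_0)\mapsto(s_n,\dots,s_0).$$
Take $\alpha(n)=n+1$, and let $\phi,\psi$ be identities. These data represent the identity of $f$ in the pro category, but
$$\chi_n(s_{n+1},\dots,s_0)=(s_{n+1},\dots,s_1).$$
This is not the identity of the pro-object $H$, since the maps $s_0,s_1:H_n\to H_0$ differ for all $n\geq1$. So \cite[Lemma 5.8]{BS1} is false. The last step of its proof identifies a structure map of $H$ with a map obtained by applying $L$ to a square, and these need not agree.
\end{example}

\section{Functorial presentations of pro-objects}

We now choose diagrams for all pro-objects, and changes of index for all pro-maps, compatibly with composition. The category $\cC$ is again assumed to have finite limits.

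Let $\Dia(\cC)$ be the category of diagrams in $\cC$ indexed by small posets. A morphism from $X:J\to\cC$ to $Y:K\to\cC$ is a monotone map $\alpha:K\to J$ together with a natural transformation $X\alpha\to Y$. When $J$ and $K$ are directed, it determines a pro-map.

\begin{define}
A \emph{functorial presentation} is a functor $\Phi:\Pro(\cC)\to\Dia(\cC)$ whose values have directed indexing sets, together with isomorphisms $X\cong\Phi X$ in $\Pro(\cC)$ that are natural in $X$.
\end{define}

In the terminology of \cite[Section 2]{Isa2}, this is a strict representation, up to isomorphism, of the whole category $\Pro(\cC)$.

\subsection{Coordinate systems}

\begin{define}
A \emph{coordinate system} is a functor $\Pro(\cC)\to\Dia(\cC)$ with discrete indexing sets, written $X\mapsto(D_\tau)_{\tau\in T(X)}$, together with pro-maps $\pi_\tau:X\to D_\tau$. We write its value on $g:X'\to X$ as $g^*:T(X)\to T(X')$ and $g_\tau:D_{g^*\tau}\to D_\tau$, and we require:
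\begin{enumerate}
\item $g_\tau\pi_{g^*\tau}=\pi_\tau g$ for all $g$ and $\tau$.
\item Every map from $X$ to an object of $\cC$ factors through some $\pi_\tau$.
\end{enumerate}
\end{define}

\begin{lem}\label{l:present}
If $\cC$ is well-powered, a coordinate system gives rise to a functorial presentation.
\end{lem}
\begin{proof}
For a finite set $s\subseteq T(X)$, put $D_s=\prod_{\tau\in s}D_\tau$, and let $\pi_s:X\to D_s$ have components $\pi_\tau$. Let $J(X)$ be the small set of pairs $(s,U)$, where $U$ is a subobject of $D_s$ through which $\pi_s$ factors. Put $(s,U)\leq(s',U')$ if $s\subseteq s'$ and the projection carries $U'$ into $U$. This poset is directed: take the union of the finite sets and intersect the preimages of the subobjects, using (P1). Choose representatives for the subobjects, and let $\Phi X$ be the diagram $(s,U)\mapsto U$.

For $g:X'\to X$, the maps $g_\tau$ define $g_s:D_{g^*s}\to D_s$, where $g^*s$ is the image of $s$. Let $\Phi g$ consist of the monotone map
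$$(s,U)\mapsto(g^*s,\,g_s^{-1}U)$$
and the restrictions $g_s^{-1}U\to U$ of $g_s$. The maps $g_s$ commute with projections and respect identities and composition. Restrictions to subobjects are unique, so $\Phi$ is a functor.

The maps $\pi_s$ define a pro-map $X\to\Phi X$, natural in $X$ by condition (1). For $V\in\cC$, the induced map
$$\colim_{(s,U)}\Hom(U,V)\to\Hom(X,V)$$
is surjective by condition (2). If two maps $U\to V$ agree on $X$, their equalizer $U'$ gives an index $(s,U')\geq(s,U)$ at which they agree. So the map is also injective, and (P2) applies.
\end{proof}

\subsection{Existence of coordinate systems}

\begin{lem}\label{l:small}
If $\cC$ is small, there is a coordinate system.
\end{lem}
\begin{proof}
Let $T(X)$ be the set of all maps $x:X\to V$ with $V\in\cC$. Put $D_x=V$, $\pi_x=x$, $g^*x=xg$ and $g_x=\id$.
\end{proof}

For large $\cC$ there are too many maps $x$. We shrink the target of each to a subobject whose size is bounded in terms of $X$, and then forget the original target.

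\begin{lem}\label{l:large}
If $\cC$ has small coproducts and bounded images, there is a coordinate system.
\end{lem}
\begin{proof}
Choose a skeleton of $\cC$, and well-order its objects so that each has a small set of predecessors (order them first by set-theoretic rank). Represent every subobject by a fixed monomorphism with domain in the skeleton, and identify the subobject with that monomorphism. Every family of subobjects of an object has a join, namely the image of the map from their coproduct.

A \emph{filter} on $V\in\cC$ is a nonempty set of subobjects of $V$ that is upward closed and closed under binary intersections. By (P1), the subobjects through which a pro-map $x:X\to V$ factors form a filter $\cF_x$. Clearly $\cF_{xg}\supseteq\cF_x$. For a morphism $k$ of $\cC$ and a filter $\cG$ on its source, put $k_*\cG=\{W: k^{-1}W\in\cG\}$. This is functorial in $k$, and $k_*\cF_x=\cF_{kx}$.

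In each filter $\cG$ choose a member $m(\cG)$ whose domain is earliest in the well-ordering. For a filter $\cF$ on $V$, put
$$h(\cF)=\bigvee_{\cG\supseteq\cF}m(\cG),$$
where $\cG$ runs over filters on $V$. Then $h(\cF)\in\cF$, because it contains $m(\cF)$. Also $h(\cF')\leq h(\cF)$ whenever $\cF'\supseteq\cF$.

Given $x:X\to V$, write $\iota_x:D_x\to V$ for $h(\cF_x)$. By these two properties of $h$, there are a unique map $\pi_x:X\to D_x$ and, for each filter $\cG\supseteq\cF_{\pi_x}$ on $D_x$, a unique monomorphism $\theta_x(\cG)$ into $D_x$, such that
$$\iota_x\pi_x=x,\qquad \iota_x\theta_x(\cG)=h((\iota_x)_*\cG).$$
Call the triple $(D_x,\pi_x,\theta_x)$ the \emph{type} of $x$. Let $T(X)$ be the set of types of all maps from $X$ to objects of $\cC$.

\emph{The set $T(X)$ is small.} Represent $x$ by a map $X_i\to V$, and let $B$ be the image of that map. Since images are bounded, the domain of $B$ lies in a small set that depends only on $X$. Every filter $\cG\supseteq\cF_x$ contains $B$. Hence $\cG$ is determined by the subobjects of $B$ that it contains, and the domain of $m(\cG)$ comes no later than that of $B$. Thus $D_x$ is the image of a map out of a coproduct of at most $2^{|\mathrm{Sub}(B)|}$ objects, none later than the domain of $B$. Up to isomorphism these coproducts form a small set depending only on $X$. Using bounded images again, the objects $D_x$ form a small set. For each of them, local smallness and well-poweredness leave only a small set of possibilities for $\pi_x$ and $\theta_x$.

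\emph{Types can be pulled back.} For $g:X'\to X$, put $g_x=\theta_x(\cF_{\pi_xg})$. This depends only on $g$ and the type of $x$, and
\begin{equation}\label{eq:iota}
\iota_xg_x=h(\cF_{xg})=\iota_{xg}.
\end{equation}
In particular $D_{xg}$ is the domain of $g_x$. Moreover
$$g_x\pi_{xg}=\pi_xg,\qquad g_x\theta_{xg}(\cG)=\theta_x((g_x)_*\cG),$$
as one sees by composing with the monomorphism $\iota_x$. Since $g_x$ is monic, these equations determine the type of $xg$ from $g$ and the type of $x$.

For $\tau$ the type of $x$, we may therefore put $D_\tau=D_x$, $\pi_\tau=\pi_x$ and $g_\tau=g_x$, and let $g^*\tau$ be the type of $xg$. By \eqref{eq:iota} we have $\id_x=\id$ and $(gk)_x=g_xk_{xg}$, so this is a functor. Condition (1) was just verified, and condition (2) is the equation $x=\iota_x\pi_x$.
\end{proof}

\section{Functorial factorizations in pro categories}

We can now deduce Theorem~\ref{t:main}. As before, $\cC$ has finite limits and $N,M$ are arbitrary.

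\begin{prop}\label{p:fact}
If there is a functorial presentation $\Phi$, then (F1) and (F2) hold.
\end{prop}
\begin{proof}
Write $\Phi X=(X_i)_{i\in J(X)}$. For a pro-map $f:X\to Y$, write $f^*:J(Y)\to J(X)$ for the index map of $\Phi f$. The poset
$$K(f)=\{(i,j)\in J(X)\times J(Y): i\geq f^*j\}$$
is directed, and both its projections have cofinal image. It indexes the diagram of arrows $X_i\to X_{f^*j}\to Y_j$.

A commutative square $(u,v):f\to f'$ gives a monotone map
$$K(f')\to K(f),\qquad(i,j)\mapsto(u^*i,v^*j),$$
because $u^*f'^*=f^*v^*$. The maps $X_{u^*i}\to X'_i$ and $Y_{v^*j}\to Y'_j$ form a morphism of diagrams of arrows, because $\Phi f'\circ\Phi u=\Phi v\circ\Phi f$.

Let $A(f)$ be the set of pairs $(a,n)$, where $a\subseteq K(f)$ is a finite set with a greatest element and $n\in\NN$. Put
$$(a,n)<(b,m)\iff a\subseteq b\text{ and }n<m.$$
This poset is cofinite and directed, and $(a,n)\mapsto\max a$ is a monotone surjection onto $K(f)$. Pulling back along it, we obtain a map $\tilde f:\tilde X\to\tilde Y$ in $\cC^{A(f)}$.

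A monotone map $\gamma:K(f')\to K(f)$ induces the map $(a,n)\mapsto(\gamma(a),n)$, which is \emph{strictly} increasing and commutes with taking maxima. Thus each square $f\to f'$ gives data $(\alpha,\phi,\psi)$ from $\tilde f$ to $\tilde f'$ as in Lemma~\ref{l:reedy}, compatibly with identities and composition. By that lemma, the factorization $\tilde X\to H\to\tilde Y$ is a functor of $f$.

By (P2), the maps from $A(f)$ to $J(X)$ and $J(Y)$ induce isomorphisms $X\cong\tilde X$ and $Y\cong\tilde Y$, which identify $f$ with $\tilde f$. They are natural in $f$, since these maps of posets intertwine $\alpha$ with $u^*$ and $v^*$. Hence
$$X\cong\tilde X\longrightarrow H\longrightarrow\tilde Y\cong Y$$
is a functorial factorization of $f$ into a map in $Lw^{\cong}(N)$ followed by a map in $Sp^{\cong}(M)$. This proves (F1). Now (F2) follows from Lemmas~\ref{l:retract}, \ref{l:isaksen} and~\ref{l:lift}.
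\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In both cases $\cC$ is well-powered, and Lemma~\ref{l:small} or Lemma~\ref{l:large} provides a coordinate system. Apply Lemma~\ref{l:present} and Proposition~\ref{p:fact}.
\end{proof}

\begin{cor}\label{c:local}
Let $\cC$ be any category with finite limits, and suppose that $Mor(\cC)=^{func}M\circ N$. The morphisms of any small full subcategory of $\Pro(\cC)$ can be factored functorially, in $\Pro(\cC)$, into a map in $Lw^{\cong}(N)$ followed by a map in $Sp^{\cong}(M)$.
\end{cor}
\begin{proof}
Take the terms of the given pro-objects, and close this set, in countably many steps, under the chosen finite limits and under $f\mapsto L_f$. Apply Theorem~\ref{t:main}(a) to the resulting small full subcategory of $\cC$.
\end{proof}

\section{A counterexample}\label{s:counter}

It remains to prove Theorem~\ref{t:counter}. We use diagrams with a large set of indices, each diagram being constant outside a small set of them. A functorial factorization has to choose a replacement for one fixed object $S$. We obtain a contradiction from the indices at which that replacement is constant.

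\subsection{The category}

Let $\Lambda$ be the set of all small ordinals, which is not small. An object $A$ of $\cC$ consists of a pointed set $A_\infty$ and maps of pointed sets
$$A_\infty\to A_\lambda\qquad(\lambda\in\Lambda),$$
all but a small set of which are identities. Morphisms are natural transformations.

An object is specified by a small amount of data. A morphism between two given objects is determined by a fixed small set of its components, so $\cC$ is locally small. Small limits and colimits exist and are computed componentwise, since a small union of small sets is small. The constant diagram $*$ is a zero object.

Let $N$ be the class of split monomorphisms, and let $M$ be the class of retracts of product projections. Every map factors functorially as
$$A\xrightarrow{(\id,f)}A\times B\longrightarrow B.$$
To lift against the projection $A\times B\to B$ one need only extend a map into $A$, which is always possible along a split monomorphism. So $N\perp M$. Both classes are closed under retracts, and by Lemma~\ref{l:retract} they form a functorial weak factorization system.

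\subsection{Proof of Theorem~\ref{t:counter}}

Suppose that $\Pro(\cC)$ has a functorial factorization into $Lw^{\cong}(N)$ followed by $R(Sp^{\cong}(M))$. Applying it to the maps $X\to *$ gives an endofunctor $E$ of $\Pro(\cC)$ and a natural map $\eta_X:X\to EX$. By Lemma~\ref{l:lift}:
\begin{enumerate}
\item[(i)] For $V\in\cC$ the map $\eta_V$ has a retraction, since $V\to *$ is in $M$.
\item[(ii)] For every pro-object $Y$, the map $\eta_Y$ extends along every levelwise split monomorphism $Y\to Y'$.
\end{enumerate}

Let $S\in\cC$ be the constant diagram on the pointed set $\{*,1\}$. Let $Z$ be the limit in $\cC$ of the diagram $ES$, with its canonical map $\epsilon:Z\to ES$. Every map from an object of $\cC$ to $ES$ factors through $\epsilon$.

Choose a small infinite regular cardinal $\kappa>|Z_\infty|$. For the pairs of ordinals $\beta\leq\gamma<\kappa$, choose distinct indices $\lambda(\beta,\gamma)\in\Lambda$ at which $Z_\infty\to Z_\lambda$ is the identity. This is possible because $\Lambda$ is not small.

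Define $V\in\cC$ as follows. Put $V_\infty=\kappa\sqcup\{*\}$. Let $V_{\lambda(\beta,\gamma)}$ be the quotient of $V_\infty$ that collapses the interval $[\beta,\gamma]$ to one point, distinct from $*$. At all other indices take the identity. For $i<\kappa$, let $x_i:S\to V$ send $1$ to the class of $i$ in every component. Choose a retraction $r$ of $\eta_V$, and put
$$p_i=r\circ E(x_i)\circ\epsilon:Z\to V.$$
These are morphisms of $\cC$. For $z\in Z_\infty$ we write $p_i(z)\in V_\infty$ for the value of the component at $\infty$.

\begin{lem}\label{l:interval}
For every $\beta<\kappa$ there are $\gamma\in[\beta,\kappa)$ and $z\in Z_\infty$ such that $p_i(z)\in[\beta,\gamma]$ for all $i\in[\beta,\kappa)$.
\end{lem}
\begin{proof}
In this proof $i,\gamma,\delta$ range over $[\beta,\kappa)$. Let $Y_\gamma\subseteq S$ be the subobject that equals $\{*,1\}$ at the indices $\lambda(\beta,\delta)$ with $\delta\geq\gamma$, and equals $*$ at all other indices, including $\infty$. These subobjects decrease with $\gamma$. They form a pro-object $Y$, and the inclusions define $u:Y\to S$. The maps $x_i$ and $x_\beta$ agree on $Y_i$, because $i$ and $\beta$ both lie in $[\beta,\delta]$ when $\delta\geq i$. Therefore
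\begin{equation}\label{eq:germ}
x_iu=x_\beta u\quad\text{in }\Pro(\cC),\text{ for all }i.
\end{equation}

Let $Y'$ be the pro-object with $Y'_\gamma=\prod_{\delta\leq\gamma}Y_\delta$ and with projections as structure maps. The inclusions $Y_\gamma\subseteq Y_\delta$ define a natural transformation $j:Y\to Y'$. Each $j_\gamma$ is split by the projection to the factor $Y_\gamma$. By (ii) there is $e:Y'\to EY$ with $ej=\eta_Y$. Put
$$q=r\circ E(x_\beta u)\circ e:Y'\to V.$$
Naturality of $\eta$ gives $qj=x_\beta u$. So for some $\gamma$, which we now fix, $q$ has a representative $q_\gamma:Y'_\gamma\to V$ with $q_\gamma j_\gamma=x_\beta|_{Y_\gamma}$.

The projection $Y'\to Y'_\gamma$ has a section $\sigma:Y'_\gamma\to Y'$, obtained by inserting the base point in every factor with $\delta>\gamma$. Then $q\sigma=q_\gamma$. Since $Y_\gamma$ belongs to $\cC$, there is a map $w:Y_\gamma\to Z$ with
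$$\epsilon w=E(u)\,e\,\sigma j_\gamma.$$
By \eqref{eq:germ} and the functoriality of $E$, for every $i$ we have
$$p_iw=r\,E(x_iu)\,e\,\sigma j_\gamma=q\sigma j_\gamma=x_\beta|_{Y_\gamma}.$$
This is an equation in $\cC$, and $\gamma$ does not depend on $i$.

Evaluate it at $\lambda=\lambda(\beta,\gamma)$, and put $z=w_\lambda(1)\in Z_\lambda=Z_\infty$. By naturality of $p_i$, the elements $p_i(z)$ and $\beta$ have the same class in $V_\lambda$. That is, $p_i(z)\in[\beta,\gamma]$.
\end{proof}

Call $z\in Z_\infty$ \emph{bounded} if there is an ordinal $b(z)<\kappa$ such that $p_i(z)\in[0,b(z)]$ for all sufficiently large $i<\kappa$, and fix such an ordinal for each bounded $z$. Since $\kappa$ is regular and exceeds $|Z_\infty|$, some $\beta<\kappa$ is greater than every $b(z)$. Apply Lemma~\ref{l:interval} to this $\beta$. The resulting $z$ is bounded, and yet $p_i(z)\geq\beta>b(z)$ for all $i\geq\beta$. This contradiction proves Theorem~\ref{t:counter}.\qed

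\begin{cor}\label{c:model}
There is a complete and cocomplete proper model category with functorial factorizations such that the strict model structure on its pro category has no functorial factorizations.
\end{cor}
\begin{proof}
In the category $\cC$ above, take $N$ as the cofibrations, $M$ as the fibrations, and all maps as the weak equivalences. This is a model structure, and it is trivially proper. The strict cofibrations are $Lw^{\cong}(N)$ and the strict fibrations are $R(Sp^{\cong}(M))$, so Theorem~\ref{t:counter} applies.
\end{proof}

\begin{rem}
The object $S$ has a different subobject for each $\lambda\in\Lambda$, so $\cC$ is not well-powered and Theorem~\ref{t:main} does not apply to it. We do not know whether finite limits and well-poweredness alone imply (F1).
\end{rem}

\end{document}
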